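\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CL}{\mathscr{C}}
\newcommand{\Bel}{\mathbb{B}}
\newcommand{\CB}{\mathbb{CB}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\WR}{\mathbf{WR}}
\newcommand{\OCBO}{\mathsf{OCBO}}
\newcommand{\PCBP}{\mathsf{PCBP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimism and Pessimism in Belief-Complete Possibility Structures}
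\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{GZ} show that, in finite games and in the universal possibility structure, common belief in optimism yields Point Rationalizability and common belief in pessimism yields Wald Rationalizability. We extend these characterizations to all compact games with continuous payoffs, all decision criteria with a closed graph, and all belief-complete structures with fewer than $2^\lambda$ types per player, where $\lambda$ is the least weakly compact cardinal. If there is no such cardinal, there is no bound. Type spaces need not be compact or Hausdorff. We also show that: ($i$) every such structure contains all hierarchies of beliefs, which answers a question of Guarino and Ziegler; ($ii$) the bound is exact, so that the unrestricted characterization is equivalent to the nonexistence of weakly compact cardinals; ($iii$) at the bound, or if beliefs are discontinuous at one type per player, the prediction in a nontrivial finite game can be any fixed point of the best-reply operator, including the empty set.
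\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

A player under \emph{ignorance} can tell which actions of her opponents she deems possible, but attaches no probabilities to them. She is \emph{optimistic} if she ranks her own actions by their best possible outcomes, and \emph{pessimistic} if, following \citet{Wald}, she ranks them by their worst ones. \citet[Theorems 2 \& 3]{GZ} determine what such players can do when their attitude is commonly believed. Optimists play the point rationalizable actions of \citet{Bernheim}, and pessimists play the \emph{Wald rationalizable} ones. These theorems concern finite games and one model of beliefs, the universal possibility structure of \citet{MMP}.

In their Section 7.6, Guarino and Ziegler note that it is enough for the structure to be \emph{belief-complete}: every nonempty closed set of action-type profiles of the opponents is the belief of some type. Type spaces are still compact Hausdorff there. They leave open whether such a structure contains all hierarchies of beliefs, and how this depends on the topological assumptions. Keeping only the requirement that beliefs vary continuously with types, the statement one would like to have is the following.
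\begin{itemize}
\item[$(\star)$] \emph{Every belief-complete possibility structure, whatever the topology of its types, contains all hierarchies of beliefs and delivers both characterizations.}
\end{itemize}

We find the exact range of validity of $(\star)$. Theorems \ref{th:main} and \ref{th:hier} prove it for all compact games with continuous payoffs and all structures whose type spaces have cardinality below $2^\lambda$, with $\lambda$ the least weakly compact cardinal. For Lindel\"of or metrizable type spaces no bound is needed. Theorem \ref{th:sharp} provides a counterexample with $2^\lambda$ types. Hence $(\star)$ is true if and only if there is no weakly compact cardinal (Corollary \ref{cor:equiv}).

For compact type spaces the positive results need only standard arguments. In general, the difficulty is to pass from each finite order of belief to common belief, which is where compactness is normally used. Theorem \ref{th:dich} shows that belief-completeness itself supplies enough compactness. A missing hierarchy produces an infinite family of sets of types that accumulates nowhere. Beliefs about these sets produce larger families of the same kind, and this growth can stop only at a weakly compact cardinal.

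Theorem \ref{th:sharp} also describes what remains when a hypothesis is dropped. In a nontrivial finite game, the possible predictions are then exactly the fixed points of the best-reply operator, of which Rationalizability is the largest.

\subsection{Related Literature}

This paper draws on two streams of literature. The first concerns rich type structures. Belief-completeness is due to \citet{Brandenburger}, who shows that it is impossible if all nonempty subsets count as beliefs. \citet{MMP} obtain it with compact beliefs, and \citet{Mariotti} uses hierarchies of compact beliefs to give a foundation for Point Rationalizability. For probabilistic beliefs, \citet{Friedenberg} proves that complete, compact, and continuous structures contain all hierarchies, and \citet{DeVito} extends this to conditional beliefs. Theorem \ref{th:hier} is the counterpart for possibility structures, without the compactness hypothesis. \citet{FK} construct a complete probabilistic structure with no state of rationality and common belief in rationality. Our counterexamples borrow their idea of making types fail at some finite order.

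The second stream concerns topological set theory, where the sets are the closed subsets of a space of sets. Models of such theories, called hyperuniverses, are built from a weakly compact cardinal by \citet{Weydert} and \citet{FH}; see \citet{Esser} for the consistency strength. Our large counterexample adapts that construction. \citet{Fackler} develops the theory through the operators $\Box$ and $\Diamond$ used below. Step 2 of our Lemma \ref{lem:key} is a version of an argument in \citet{Keesling} and \citet{Fackler}, and the coding of products in Step 4 also appears in the latter. Fackler's axioms include extensionality, closed singletons, and closedness of unions indexed by a discrete set. None of these is available for types, and Step 3 of that lemma is what allows us to do without them.

\subsection{Synopsis}

Section \ref{sec:prim} sets up the model and Section \ref{sec:found} states the characterization. Section \ref{sec:hier} deals with hierarchies and compactness. Section \ref{sec:sharp} shows that the results are sharp, and Section \ref{sec:disc} discusses the remaining assumptions. Proofs are in Appendix \ref{app}. We work in ZFC.

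\section{Primitive Objects}\label{sec:prim}

For a topological space $Y$, let $\CL(Y)$ be the family of its nonempty closed subsets. It carries the Vietoris topology, generated by the sets $\{F: F\subseteq G\}$ and $\{F:F\cap G\neq\emptyset\}$ with $G$ open. If $Y$ is compact Hausdorff or compact metrizable, so is $\CL(Y)$ \citep{Michael}. We set $\bN:=\{0,1,\dots\}$, and the subscript $-i$ denotes a product over the players $j\ne i$.

A \emph{game} is a tuple $\Gamma:=\la I,(A_i,u_i)_{i\in I}\ra$, where $I$ has at least two elements, each $A_i$ is a nonempty compact Hausdorff space, and each $u_i$ is a continuous real function on $A:=\prod_iA_i$. It is \emph{finite} if $I$ and all $A_i$ are finite.

\begin{definition}[Criterion]
A \emph{criterion} is a profile $\rho$ of correspondences $\rho_i:\CL(A_{-i})\rightrightarrows A_i$ with nonempty values and closed graphs.
\end{definition}

By Berge's maximum theorem, the \emph{optimistic} and \emph{pessimistic} best replies
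\[
\rho_i^{\max}(\kappa):=\argmax_{a_i\in A_i}\max_{a_{-i}\in\kappa}u_i(a_i,a_{-i}),\qquad
\rho_i^{\min}(\kappa):=\argmax_{a_i\in A_i}\min_{a_{-i}\in\kappa}u_i(a_i,a_{-i})
\]
are criteria. Both depend on ordinal preferences only. Other examples are their union, minimax regret, and, in finite games, admissibility. Different players may use different rules.

\begin{definition}[Frames and Possibility Structures]\label{def:str}
A \emph{frame} specifies, for each $i\in I$, a nonempty set $T_i$ of types and a map $\pi_i$ from $T_i$ to the nonempty subsets of $\Omega_{-i}$, where $\Omega_j:=A_j\times T_j$. It is a \emph{possibility structure} if each $T_i$ is a topological space and each $\pi_i$ is a continuous map into $\CL(\Omega_{-i})$. A possibility structure is \emph{belief-complete} if each $\pi_i$ is onto $\CL(\Omega_{-i})$.
\end{definition}

For compact Hausdorff $T_i$ these are the notions used by \citet{GZ}, and the universal structure of \citet{MMP} is belief-complete. Continuity of $\pi_i$ means that, for every closed $F\subseteq\Omega_{-i}$,
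\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item the set $\{t:\pi_i(t)\subseteq F\}$ of types that believe $F$ is closed;
\item the set $\{t:\pi_i(t)\cap F\ne\emptyset\}$ of types that deem $F$ possible is closed.
\end{enumerate}

Fix a frame and a criterion. The first-order belief of $t\in T_i$ is $\varphi_i(t):=\cl\proj_{A_{-i}}\pi_i(t)$, and the belief operator is $\Bel_i(F):=\{(a_i,t)\in\Omega_i:\pi_i(t)\subseteq F\}$. Let
\[
\E_i^0:=\{(a_i,t):a_i\in\rho_i(\varphi_i(t))\},\qquad
\E_i^{n+1}:=\E_i^0\cap\Bel_i(\E_{-i}^n),\qquad
\E_i^\infty:=\bigcap_{n\in\bN}\E_i^n .
\]
These sets decrease with $n$. Since $\Bel_i$ commutes with intersections,
\begin{equation}\label{eq:fix}
\E_i^\infty=\E_i^0\cap\Bel_i(\E_{-i}^\infty).
\end{equation}
For $n\le\infty$, the event $\CB^n(\E):=\prod_i\E_i^n$ says that the players follow $\rho$ and that this is mutually believed up to order $n$. We write $\mathsf O$ for $\E$ when $\rho=\rho^{\max}$, and $\mathsf P$ when $\rho=\rho^{\min}$. Thus $\OCBO:=\CB^\infty(\mathsf O)$ is \emph{Optimism and Common Belief in Optimism}, and $\PCBP:=\CB^\infty(\mathsf P)$ is its pessimistic counterpart.

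An uncountable cardinal $\lambda$ is \emph{weakly compact} if it is regular, $2^\mu<\lambda$ for every $\mu<\lambda$, and it has the \emph{tree property}: every tree of height $\lambda$ whose levels have size less than $\lambda$ has a branch meeting all levels. If ZFC is consistent, it does not prove that such a cardinal exists \citep[see][]{Jech}.

\begin{definition}[Tameness]
A possibility structure is \emph{tame} if each $T_i$ satisfies at least one of the following:
\begin{enumerate}[label=\alph*)]
\item $|T_i|<2^\lambda$ for every weakly compact cardinal $\lambda$;
\item $T_i$ is Lindel\"of (for instance, compact);
\item $T_i$ is metrizable.
\end{enumerate}
\end{definition}

Condition (a) places no restriction on the topology. It holds for every set obtained from $\bN$ by countably many power set operations, and for all sets if there is no weakly compact cardinal.

\section{Optimism \& Pessimism without Universality}\label{sec:found}

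Given sets $Z_j\subseteq A_j$, let $\rho_i[Z_{-i}]:=\bigcup\{\rho_i(\kappa):\kappa\in\CL(A_{-i}),\ \kappa\subseteq Z_{-i}\}$.

\begin{definition}[$\rho$-Rationalizability]
For every $i\in I$, let $\R_i^0:=A_i$, $\R_i^{m+1}:=\rho_i[\R_{-i}^m]$, and $\R_i^\infty:=\bigcap_{m\in\bN}\R_i^m$. Let $\R^m:=\prod_i\R_i^m$ for $m\le\infty$.
\end{definition}

For $\rho^{\min}$ this is Wald Rationalizability, denoted $\WR$. For $\rho^{\max}$ it is Point Rationalizability, denoted $\PR$, because an optimistic best reply to $\kappa$ is a best reply to a point of $\kappa$ at which its payoff is highest \citep[Section 7.1]{GZ}.

\begin{theorem}[Foundation of $\rho$-Rationalizability]\label{th:main}
Fix a game and a criterion.
\begin{enumerate}[label=\roman*)]
\item In every frame, $\proj_A\CB^n(\E)\subseteq\R^{n+1}$ for all $n\in\bN$, and $\proj_A\CB^\infty(\E)\subseteq\R^\infty$.
\item In every belief-complete possibility structure, $\proj_A\CB^n(\E)=\R^{n+1}$ for all $n\in\bN$.
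\item In every tame belief-complete possibility structure,
\[
\proj_A\CB^\infty(\E)=\R^\infty\neq\emptyset.
\]
In particular, $\proj_A\OCBO=\PR^\infty$ and $\proj_A\PCBP=\WR^\infty$.
\end{enumerate}
\end{theorem}

The foundations of Point, Wald, and B\"orgers Rationalizability in \citet{GZ} are the cases in which the game is finite, the criterion is optimism, pessimism, or admissibility, and the structure in (ii) and (iii) is the universal one.

\begin{example}[Hide and Seek]
Ann picks $x\in[0,1]$ and gets $-|x-y|$, while Bob picks $y\in[0,1]$ and gets $|x-y|$. Bob's best replies to points are the endpoints, so $\PR^\infty=\{0,1\}^2$. Every $y$ is a pessimistic best reply to $[0,1]$, and every $x$ is one to $\{x\}$, so $\WR^\infty=[0,1]^2$. In every tame belief-complete structure, common belief in optimism therefore confines the players to the endpoints, whereas common belief in pessimism excludes nothing.
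\end{example}

\section{Belief-Completeness Revisited}\label{sec:hier}

\subsection{Hierarchies of Beliefs}

Let $H_i^0$ be a singleton and $H_i^{n+1}:=\CL(A_{-i}\times H_{-i}^n)$. Define $q_i^n:H_i^{n+1}\to H_i^n$ by letting $q_i^0$ be constant and $q_i^{n+1}(\theta):=(\id\times q_{-i}^n)(\theta)$. The \emph{hierarchies of beliefs} of player $i$ form the compact Hausdorff space
\[
H_i:=\Big\{(\theta^n)_{n\in\bN}\in\prod_nH_i^n: q_i^n(\theta^{n+1})=\theta^n\text{ for all }n\Big\}.
\]
In a frame, let $h_i^0:T_i\to H_i^0$ be constant and
\[
h_i^{n+1}(t):=\cl\,(\id\times h_{-i}^n)(\pi_i(t)).
\]
Continuous maps between compact Hausdorff spaces commute with closure, so $q_i^n\circ h_i^{n+1}=h_i^n$ by induction. Hence each type $t$ has a hierarchy $h_i(t):=(h_i^n(t))_n\in H_i$.

\begin{theorem}[All Hierarchies]\label{th:hier}
In every belief-complete possibility structure, $h_i^n(T_i)=H_i^n$ for all $i\in I$ and $n\in\bN$. If the structure is tame, then $h_i(T_i)=H_i$ for all $i\in I$.
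\end{theorem}

\subsection{Compactness as a Consequence}

An indexed family of nonempty closed subsets of a space is \emph{discrete} if every point of the space has a neighborhood that meets at most one member. Compact spaces have no infinite discrete family. Conversely, a $T_1$ space with no infinite discrete family is countably compact, since an infinite set without accumulation points gives a discrete family of singletons.

\begin{theorem}[Dichotomy]\label{th:dich}
Consider a belief-complete possibility structure, where the action spaces may be arbitrary nonempty Hausdorff spaces. Let $i$ be a player with at least two actions. Then one of the following holds.
\begin{enumerate}[label=\roman*)]
\item None of the spaces $\Omega_j$, $A_j$, $T_j$ with $j\in I$ has an infinite discrete family.
\item The least cardinal $\lambda$ such that $T_i$ has no discrete family of size $\lambda$ is weakly compact, $|T_i|\ge2^\lambda$, and $T_i$ is neither Lindel\"of nor metrizable.
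\end{enumerate}
\end{theorem}

Tame structures fall under (i). In them, metrizable type spaces are automatically compact, and so are metrizable action spaces. Thus the compactness of the $A_i$ in Theorem \ref{th:main}(iii) excludes no metrizable game that admits a tame belief-complete structure.

\section{Limits of the Characterization}\label{sec:sharp}

Adapting a term of \citet{BW}, call $Z=\prod_iZ_i$ \emph{tight} if $Z_i=\rho_i[Z_{-i}]$ for all $i$. The empty set, with every $Z_i$ empty, is tight. In a finite game, $\R^\infty$ is the largest tight set. A criterion is \emph{nontrivial} if $\rho_i(\kappa)\ne A_i$ for some $i$ and $\kappa$. Optimism and pessimism are nontrivial as soon as some player's own action can affect her payoff.

\begin{theorem}[Attainable Predictions]\label{th:sharp}
Fix a finite game, a nontrivial criterion, and one of the following classes:
\begin{enumerate}[label=\alph*)]
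\item frames with compact metrizable $T_i$ in which each $\pi_i$ maps onto $\CL(\Omega_{-i})$, satisfies \textup{(C2)}, and has at most one point of discontinuity;
\item possibility structures with countable discrete $T_i$ in which each $\pi_i$ maps onto the nonempty compact subsets of $\Omega_{-i}$;
\item for a given weakly compact $\lambda$, belief-complete possibility structures with Hausdorff $T_i$ and $|T_i|\le2^\lambda$.
\end{enumerate}
A set $Z$ equals $\proj_A\CB^\infty(\E)$ for some member of the class if and only if $Z$ is tight.
\end{theorem}

Taking $Z=\emptyset$, we see that Theorem \ref{th:main}(iii) fails in every such game if continuity is dropped, if completeness is required for compact beliefs only, or if the size bound is reached. In the Battle of the Sexes, for example, the attainable predictions under either attitude are the empty set, each of the two pure equilibria, and $A$.

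\begin{corollary}[Exact Bound]\label{cor:equiv}
For an infinite cardinal $\nu$, the following are equivalent, where \textup{(ii)--(iv)} range over all games and all belief-complete possibility structures with $|T_i|\le\nu$ for every $i$:
\begin{enumerate}[label=\roman*)]
\item $\nu<2^\lambda$ for every weakly compact cardinal $\lambda$;
\item $h_i(T_i)=H_i$ for every $i$;
\item $\proj_A\OCBO=\PR^\infty$;
\item $\proj_A\PCBP=\WR^\infty$.
\end{enumerate}
In particular, $(\star)$ holds if and only if there is no weakly compact cardinal.
\end{corollary}

\section{Discussion}\label{sec:disc}

\subsection{Continuity of Payoffs}

With discontinuous payoffs, the characterization can fail at the first order of mutual belief, even in the universal structure. Let Ann choose $x$ and Bob choose $y$ from $S:=\{0\}\cup\{1/n:n\ge1\}$. Ann gets $x|x-y|$. Bob gets $1$ if $y=1$, if $x=y>0$, or if $(x,y)=(1,0)$, and he gets $0$ otherwise.

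Every $x$ is a pessimistic best reply to $S$, and $x=0$ is one to no other belief. Bob's action $1$ is always optimal, $1/n$ with $n\ge2$ is optimal exactly against $\{1/n\}$, and $0$ is optimal exactly against $\{1\}$. Hence $\WR^m=A$ for all $m$.

Suppose that $(0,t)\in\mathsf P_a^1$. Then $\pi_a(t)$ is a compact subset of $\mathsf P_b^0$ that contains, for each $n\ge2$, a pair $(1/n,t_n)$ with $\varphi_b(t_n)=\{1/n\}$. It also contains a cluster point $(0,t')$ of these pairs, and $\varphi_b(t')=\{0\}$ by continuity. But then $(0,t')\notin\mathsf P_b^0$, a contradiction. So $\proj_A\CB^1(\mathsf P)\ne\WR^2$.

\subsection{The Two Halves of Continuity}

Theorem \ref{th:sharp}(a) shows that (C2) alone is not enough. Neither is (C1), even with compact metrizable types. Consider the symmetric two-player game with actions $x,y,v,w$. Actions $x$ and $y$ pay $1$ against $x$ or $y$, and $-1$ otherwise. Action $v$ pays $2$ against $x$, action $w$ pays $2$ against $y$, and both pay $0$ otherwise. Then $\WR^\infty=A$, and $x$ and $y$ are pessimistic best replies only to $\{x,y\}$.

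Let $K$ be a Cantor set, and let $L$ be the one-point compactification of a sum of Cantor sets $L^n$, $n\geq1$, with $L^0:=\{\infty\}$. Put $T_i:=K\times L$, and say that types in $K\times L^n$ have level $n$. Every nonempty compact metrizable space is a continuous image of the Cantor set \citep[Theorem 4.18]{Kechris}. So there are continuous maps $e$ from $K$ onto $\Omega_{-i}$, and $g_n$ from $L^n$ onto the closed subsets of $\Omega_{-i}$ that involve a type of level $n-1$. Set
\[
\pi_i(k,\infty):=\{e(k)\},\qquad \pi_i(k,l):=\{e(k)\}\cup g_n(l)\quad\text{for }l\in L^n,\ n\ge1.
\]
This map is onto $\CL(\Omega_{-i})$. It satisfies (C1), since the types believing a closed $F$ form the closed set $e^{-1}(F)\times\big(\{\infty\}\cup\bigcup_{n\ge1}\{l\in L^n:g_n(l)\subseteq F\}\big)$. By \eqref{eq:fix}, a pair in $\mathsf P_i^\infty$ with action $x$ or $y$ and level $n\ge1$ gives such a pair of level $n-1$ for the opponent. There is none of level $0$, where beliefs are singletons. Hence $x$ and $y$ are not played under $\PCBP$.

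\subsection{Countable vs.\ Full Compactness}

For Hausdorff spaces, Theorem \ref{th:dich}(i) gives countable compactness. We do not know whether compactness follows in the nonmetrizable case. The results above do not depend on this, because a hierarchy has only countably many orders.

\appendix
\section*{Appendix}
\section{Proofs}\label{app}

\subsection{Preliminaries}

Every subfamily of a discrete family is discrete and has a closed union. Shrinking the members to nonempty closed subsets preserves discreteness. So does taking preimages under a continuous surjection.

For a correspondence $r:X\rightrightarrows Y$ with nonempty values and $P\subseteq Y$, let
\[
\Box_rP:=\{x:r(x)\subseteq P\},\qquad \Diamond_rP:=\{x:r(x)\cap P\ne\emptyset\}.
\]
Note that $\Box_r$ sends disjoint sets to disjoint sets. We call $r$ \emph{continuous} if $\Box_rP$ and $\Diamond_rP$ are closed whenever $P$ is. Continuous functions are continuous correspondences. Compositions of continuous correspondences are continuous, since $\Box_{s\circ r}=\Box_r\Box_s$ and $\Diamond_{s\circ r}=\Diamond_r\Diamond_s$.

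\begin{lemma}\label{lem:corr}
Let $r:X\rightrightarrows Y$ be continuous.
\begin{enumerate}[label=\alph*)]
\item If $Y$ is compact Hausdorff, then $x\mapsto\cl r(x)$ is a continuous map into $\CL(Y)$.
\item If $(P_j)$ is discrete in $Y$ and every $\Box_rP_j$ is nonempty, then $(\Box_rP_j)$ is discrete in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be closed. The set $\{x:\cl r(x)\subseteq P\}=\Box_rP$ is closed. If $\cl r(x)$ misses $P$, normality gives an open $U\supseteq\cl r(x)$ whose closure misses $P$. Then $\{x':r(x')\subseteq U\}$ is a neighborhood of $x$ on which $\cl r(\cdot)$ misses $P$.

(b) Given $x$, pick $y\in r(x)$ and let $P$ be the union of the $P_j$ that do not contain $y$. The closed set $\Box_rP$ omits $x$ and contains all but at most one of the $\Box_rP_j$.
\end{proof}

\begin{lemma}\label{lem:R}
The sets $\R_i^m$ are nonempty, compact, and decreasing in $m$. Hence $\R^\infty\neq\emptyset$.
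\end{lemma}

\begin{proof}
They decrease because $\rho_i[\cdot]$ is monotone. If $\R_{-i}^m$ is nonempty and closed, then $\{(\kappa,a_i):\kappa\subseteq\R^m_{-i},\ a_i\in\rho_i(\kappa)\}$ is nonempty and compact, and $\R_i^{m+1}$ is its projection.
\end{proof}

\begin{lemma}\label{lem:events}
There are closed sets $\widehat\E_i^n\subseteq A_i\times H_i^{n+1}$ such that, in every frame,
\[
(a_i,t)\in\E_i^n\iff(a_i,h_i^{n+1}(t))\in\widehat\E_i^n .
\]
In a possibility structure, every $h_i^n$ is continuous, so every $\E_i^n$ is closed.
\end{lemma}

\begin{proof}
Let $\widehat\E_i^n$ consist of the pairs $(a_i,\theta)$ such that $a_i\in\rho_i(\proj_{A_{-i}}\theta)$ and, if $n\ge1$, $\theta\subseteq\widehat\E_{-i}^{n-1}$. These sets are closed by induction. We have $\proj_{A_{-i}}h_i^{n+1}(t)=\varphi_i(t)$, which settles $n=0$. For $n\geq 1$, the closed set $\widehat\E_{-i}^{n-1}$ contains $h_i^{n+1}(t)$ if and only if it contains $(\id\times h^n_{-i})(\pi_i(t))$. By induction, this means $\pi_i(t)\subseteq\E_{-i}^{n-1}$. Continuity of $h_i^n$ follows by induction from Lemma \ref{lem:corr}(a).
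\end{proof}

\subsection{Proofs of Section \ref{sec:found}}

Part (iii) below uses Theorem \ref{th:hier}, which is proved independently in the next subsection.

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to argue player by player. Put $\E_i^{-1}:=\Omega_i$. Then $\proj_{A_i}\E_i^{-1}=\R_i^0$ and $\E_i^n=\E_i^0\cap\Bel_i(\E_{-i}^{n-1})$ for all $n\in\bN$. We prove (i) and (ii) by induction from $n=-1$.

(i) Let $(a_i,t)\in\E_i^n$. Then $\proj_{A_{-i}}\pi_i(t)\subseteq\R_{-i}^n$, which is closed by Lemma \ref{lem:R}. Hence $\varphi_i(t)\subseteq\R_{-i}^n$ and $a_i\in\R_i^{n+1}$. Intersecting over $n$ gives the last claim.

(ii) Let $a_i\in\rho_i(\kappa)$ with $\kappa\subseteq\R_{-i}^n$. The set $F:=\E_{-i}^{n-1}\cap(\kappa\times T_{-i})$ is closed by Lemma \ref{lem:events}, and it projects onto $\kappa$ by the induction hypothesis. Take $t$ with $\pi_i(t)=F$. Then $(a_i,t)\in\E_i^n$.

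(iii) Let $a_i\in\R_i^\infty$. For $n\in\bN$, the sets
\[
\{\theta\in H_i:(a_i,\theta^{m+1})\in\widehat\E_i^m\text{ for all }m\le n\}
\]
are closed and decreasing. They are nonempty by (ii) and Lemma \ref{lem:events}. As $H_i$ is compact, they have a common point $\theta$. Theorem \ref{th:hier} gives $t$ with $h_i(t)=\theta$, and $(a_i,t)\in\E_i^\infty$ by Lemma \ref{lem:events}. Nonemptiness is Lemma \ref{lem:R}.
\end{proof}

\subsection{Proofs of Section \ref{sec:hier}}

Call a family of nonempty closed sets \emph{separated} if each member misses the closure of the union of the others. No separation axiom is assumed in the next lemma.

\begin{lemma}\label{lem:key}
Let $X$ be a topological space, $C\subseteq X$ closed, and $r_1,r_2:C\rightrightarrows X$ continuous. Suppose that for all $P,Q\in\CL(X)$ there is $x\in C$ with $r_1(x)=P$ and $r_2(x)=Q$. Let $\lambda$ be the least cardinal such that $X$ has no discrete family of size $\lambda$. If $\lambda$ is uncountable, then it is weakly compact and $X$ has a separated family of size $\lambda$.
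\end{lemma}

\begin{proof}
The sizes of the discrete families in $X$ are exactly the cardinals below $\lambda$. Write $\Box_k,\Diamond_k$ for $\Box_{r_k},\Diamond_{r_k}$. Since $C$ is closed, these operators send closed subsets of $X$ to closed subsets of $X$. By Lemma \ref{lem:corr}(b), $\Box_k$ sends discrete families in $X$ to discrete families in $X$.

Fix disjoint $K_0,K_1\in\CL(X)$. For $P,Q\in\CL(X)$, let
\[
\la P,Q\ra:=\Box_1P\cap\Box_2Q,\qquad
[P]:=\la P,K_1\ra\cap\bigcap\{\Diamond_1G:G\in\CL(X),\ G\subseteq P\}.
\]
Both sets are closed, and both are nonempty by hypothesis.

\medskip\noindent\emph{Step 1: $\lambda$ is regular.}
Let $|J|<\lambda$ and $|D_j|<\lambda$ for $j\in J$. Take discrete families $(P_j)_{j\in J}$ and, for each $j$, $(Q_{j,d})_{d\in D_j}$. Each point has a neighborhood meeting at most one $\Box_1P_j$. For that $j$, a smaller neighborhood meets at most one $\Box_2Q_{j,d}$. So the family of all $\la P_j,Q_{j,d}\ra$ is discrete, and $\sum_j|D_j|<\lambda$.

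\medskip\noindent\emph{Step 2: $2^\mu<\lambda$ for every infinite $\mu<\lambda$.}
Take a discrete family $(P_{\xi,e})$ indexed by $\mu\times\{0,1\}$. For $s:\mu\to\{0,1\}$, let $P_s:=\bigcup_\xi P_{\xi,s(\xi)}$, a closed set. We show that the family of all $[P_s]$ is discrete. It lies in $C$, so we need only consider points $x\in C$.

Suppose that $r_1(x)$ meets both $P_{\xi,0}$ and $P_{\xi,1}$ for some $\xi$. Let $O_e$ be the union of all members of the original family except $P_{\xi,e}$. The closed set $\Box_1O_0\cup\Box_1O_1$ omits $x$ and contains every $[P_s]$. If there is no such $\xi$, then $r_1(x)$ misses $P_{1-s}$ for some $s$. In this case the closed set $\Diamond_1P_{1-s}$ omits $x$ and contains $[P_{s'}]$ for every $s'\ne s$.

\medskip\noindent\emph{Step 3: there is a separated family of size $\lambda$.}
By recursion on $\alpha<\lambda$, define nonempty closed sets
\[
F_\alpha:=\Box_2K_0\cup\cl\bigcup_{\beta<\alpha}Y_\beta,\qquad P_\alpha:=[F_\alpha],\qquad Y_\alpha:=[\Box_1P_\alpha].
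\]
By the definition of $[\,\cdot\,]$,
\begin{equation}\label{eq:incl}
P_\alpha\subseteq\Box_1F_\alpha,\qquad Y_\alpha\subseteq\Box_1\Box_1P_\alpha,\qquad P_\alpha\subseteq\Diamond_1Y_\beta\ \text{ for }\beta<\alpha.
\end{equation}

We claim that $Y_\alpha\cap F_\alpha=\emptyset$. Assume this for all $\beta<\alpha$. For such $\beta$, the sets $\Box_1F_\beta$ and $\Diamond_1Y_\beta$ are disjoint, so $P_\beta\cap P_\alpha=\emptyset$ by \eqref{eq:incl}. Since $|\alpha|<\lambda$, there is a discrete family $(Q_\beta)_{\beta<\alpha}$. The sets $\la P_\beta,Q_\beta\ra\subseteq\Box_2Q_\beta$ then form a discrete family, so
\[
G:=\bigcup_{\beta<\alpha}\la P_\beta,Q_\beta\ra
\]
is closed. Each $\la P_\beta,Q_\beta\ra$ is a nonempty closed subset of $\Box_1P_\beta$. Hence $Y_\beta\subseteq\Diamond_1G$ for all $\beta<\alpha$, and so $F_\alpha\subseteq\Box_2K_0\cup\Diamond_1G$. On the other hand, $G$ misses $\Box_1P_\alpha$, so $Y_\alpha$ misses $\Diamond_1G$. Also, $Y_\alpha\subseteq\Box_2K_1$ misses $\Box_2K_0$. This proves the claim.

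Now let $S_\alpha:=F_\alpha\cup\Box_1\Box_1\Diamond_1Y_\alpha$. This closed set contains $Y_\beta$ for $\beta<\alpha$ and, by \eqref{eq:incl}, also for $\beta>\alpha$. By the claim, $P_\alpha$ misses $\Diamond_1Y_\alpha$, so $Y_\alpha$ misses both parts of $S_\alpha$. Thus $(Y_\alpha)_{\alpha<\lambda}$ is separated.

\medskip\noindent\emph{Step 4: $\lambda$ has the tree property.}
Suppose that a tree of height $\lambda$ has levels $L_\alpha$ of size less than $\lambda$ and no branch meeting all levels. We construct a discrete family of size $\lambda$, which is a contradiction.

Let $D_\alpha$ be the disjoint union of $L_\alpha$ and the set of ordinals below $\alpha$. For $\xi<\lambda$, pick $s_\xi\in L_\xi$ and define $p_\xi\in\prod_{\alpha<\lambda}D_\alpha$ by
\[
p_\xi(\alpha):=\begin{cases}\text{the node of $L_\alpha$ at or below $s_\xi$},&\text{if }\alpha\le\xi,\\ \xi,&\text{if }\alpha>\xi.\end{cases}
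\]
For each $\alpha$, take a discrete family $(Q_{\alpha,d})_{d\in D_\alpha}$ and let
\[
V_{\alpha,d}:=\la Y_\alpha,Q_{\alpha,d}\ra,\qquad V_\alpha:=\bigcup_{d}V_{\alpha,d},\qquad O_{\alpha,d}:=\Box_1S_\alpha\cup\bigcup_{d'\ne d}V_{\alpha,d'}.
\]
For fixed $\alpha$ the $V_{\alpha,d}$ form a discrete family, so all these sets are closed. Moreover, $O_{\alpha,d}$ misses $V_{\alpha,d}$ and contains $V_{\beta,d'}$ whenever $(\beta,d')\ne(\alpha,d)$. Put $G_\xi:=\cl\bigcup_\alpha V_{\alpha,p_\xi(\alpha)}$. Then, for all $\alpha$ and $\xi$,
\begin{equation}\label{eq:G}
[G_\xi]\subseteq\Diamond_1V_\alpha,\qquad\text{and}\qquad[G_\xi]\subseteq\Box_1O_{\alpha,d}\ \text{ if }d\neq p_\xi(\alpha).
\end{equation}

We show that $([G_\xi])_{\xi<\lambda}$ is discrete. Let $x\in X$. If $x\notin\Diamond_1V_\alpha$ for some $\alpha$, the complement of that set is a neighborhood of $x$ meeting no member. Otherwise, choose for each $\alpha$ some $d_\alpha$ such that $r_1(x)$ meets $V_{\alpha,d_\alpha}$. Then $U_\alpha:=X\setminus\Box_1O_{\alpha,d_\alpha}$ is a neighborhood of $x$. By \eqref{eq:G}, it meets $[G_\xi]$ only if $p_\xi(\alpha)=d_\alpha$.

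If some $d_\alpha$ is an ordinal, then $U_\alpha$ meets $[G_\xi]$ at most for $\xi=d_\alpha$. If instead $d_\alpha\in L_\alpha$ for all $\alpha$, these nodes do not form a branch. So there are $\alpha<\beta$ with $d_\alpha$ not below $d_\beta$. No $\xi$ has both $p_\xi(\alpha)=d_\alpha$ and $p_\xi(\beta)=d_\beta$, so $U_\alpha\cap U_\beta$ meets no member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dich}]
Call a continuous correspondence \emph{full} if every nonempty closed subset of its target is one of its values. For distinct players $j,\ell$, the correspondence $f_{j\ell}(t):=\proj_{\Omega_\ell}\pi_j(t)$ from $T_j$ to $\Omega_\ell$ is full, by belief-completeness applied to cylinders.

Fix $j\ne i$ and consider the continuous correspondence $f:=f_{ji}\circ\proj_{T_j}\circ f_{ij}$ from $T_i$ to $\Omega_i$. It is full as well. Indeed, for $P\in\CL(\Omega_i)$, the set $Q:=\Box_{f_{ji}}P$ is closed and contains a type $s$ with $f_{ji}(s)=P$. Any $t$ with $f_{ij}(t)=A_j\times Q$ then has $f(t)=P$.

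Suppose that (i) fails. Taking preimages under a projection if necessary, some $\Omega_\ell$ has an infinite discrete family. There is a full correspondence from $T_i$ to $\Omega_\ell$, so $T_i$ has such a family too, by Lemma \ref{lem:corr}(b). Thus $\lambda$ is uncountable.

Pick distinct $c_1,c_2\in A_i$. The sets $X_k:=\{c_k\}\times T_i$ are closed in $\Omega_i$. Define
\[
C:=\Box_f(X_1\cup X_2)\cap\Diamond_fX_1\cap\Diamond_fX_2,\qquad r_k(t):=\{s:(c_k,s)\in f(t)\}\ \text{ for }t\in C.
\]
Then $C$ is closed, and $r_1$ is continuous because
\[
\Box_{r_1}P=C\cap\Box_f\big((\{c_1\}\times P)\cup X_2\big),\qquad \Diamond_{r_1}P=C\cap\Diamond_f(\{c_1\}\times P).
\]
The same holds for $r_2$. For $P,Q\in\CL(T_i)$, the set $(\{c_1\}\times P)\cup(\{c_2\}\times Q)$ is a value of $f$. So Lemma \ref{lem:key} applies to $X=T_i$: $\lambda$ is weakly compact, and $T_i$ has a separated family $(Y_\alpha)_{\alpha<\lambda}$.

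The closures of the unions of its nonempty subfamilies are distinct values of $r_1$, so $|T_i|\ge2^\lambda$. Discrete families in a Lindel\"of space are countable and $\lambda>\aleph_1$, so $T_i$ is not Lindel\"of. Finally, suppose that $T_i$ is metrizable and pick $y_\alpha\in Y_\alpha$. Each $y_\alpha$ is at distance at least $1/n_\alpha$ from all the others, for some integer $n_\alpha$. As $\lambda$ is regular and uncountable, $\lambda$ many of the $n_\alpha$ coincide. The corresponding singletons form a discrete family of size $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hier}]
Clearly $h_i^0$ is onto. Suppose that every $h_j^n$ is onto, and let $\theta\in H_i^{n+1}$. The set $F:=(\id\times h_{-i}^n)^{-1}(\theta)$ is closed by Lemma \ref{lem:events}, and its image is $\theta$. A type $t$ with $\pi_i(t)=F$ therefore has $h_i^{n+1}(t)=\theta$.

Now let the structure be tame. If every player has one action, $H_i$ is a singleton and we are done. Otherwise, Theorem \ref{th:dich} shows that no $T_i$ has an infinite discrete family. Suppose that $\theta\in H_i\setminus h_i(T_i)$. Choose $t_n$ with $h_i^n(t_n)=\theta^n$. Then $h_i(t_n)$ agrees with $\theta$ up to order $n$, so $h_i(t_n)\to\theta$. Since $H_i$ is Hausdorff, $D:=\{h_i(t_n):n\in\bN\}$ is infinite, and every point other than $\theta$ has a neighborhood containing at most one point of $D$. The fibers $h_i^{-1}(d)$, $d\in D$, thus form an infinite discrete family in $T_i$, a contradiction.
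\end{proof}

\subsection{Proofs of Section \ref{sec:sharp}}

Fix a finite game and a nontrivial criterion. The factors of a tight set $Z$ are either all empty or all nonempty. Given such a $Z$, choose for each $z\in Z_i$ a belief $\kappa_z\subseteq Z_{-i}$ with $z\in\rho_i(\kappa_z)$. The \emph{seeds} of player $i$ are types $\hat z$, one for each $z\in Z_i$, with beliefs
\[
\pi_i(\hat z):=\{(y_j,\hat y_j)_{j\ne i}:y\in\kappa_z\}.
\]
Call $t\in T_i$ \emph{live} if $(a_i,t)\in\E_i^\infty$ for some $a_i$. By \eqref{eq:fix}, a live type deems only live types possible.

\begin{lemma}\label{lem:seed}
Consider a frame that contains the seeds of a tight set $Z$.
\begin{enumerate}[label=\alph*)]
\item Suppose that, for each $i$, there are $*_i\in S_i\subseteq T_i$ with $\varphi_i(S_i)=\CL(A_{-i})$ and $\pi_i(*_i)=A_{-i}\times S_{-i}$. Then no $*_i$ is live.
\item Suppose that the live types can be given ordinal ranks so that each of them, unless it is a seed, deems possible only types of lower rank. Then $\proj_{A_i}\E_i^\infty=Z_i$ for all $i$.
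\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $*_i$ is live, then $A_j\times S_j\subseteq\E_j^\infty$ for all $j\ne i$. So these $*_j$ are live, and the inclusion also holds for $j=i$. Hence $\rho_j(\kappa)=A_j$ for all $j$ and $\kappa$, contrary to nontriviality.

(b) By induction, $(z,\hat z)\in\E_i^n$ for all $n$ and $z\in Z_i$. Conversely, we show by induction on the rank of $t$ that $(a_i,t)\in\E_i^\infty$ implies $a_i\in Z_i$. We have $\varphi_i(t)\subseteq Z_{-i}$: by construction if $t$ is a seed, and by \eqref{eq:fix} and the induction hypothesis otherwise. So $a_i\in\rho_i[Z_{-i}]=Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take a member of any of the classes and let $Z_i:=\proj_{A_i}\E_i^\infty$. By \eqref{eq:fix}, $Z_i\subseteq\rho_i[Z_{-i}]$. Every nonempty $\kappa\subseteq Z_{-i}$ is the projection of a finite subset of $\E_{-i}^\infty$, and that subset is the belief of some type. This gives the reverse inclusion, so $Z$ is tight.

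For the converse, fix a tight set $Z$.

\medskip\noindent\emph{Class (a).}
Let $G_i^0$ be the finite discrete set of seeds. For $n\ge1$, let $N_i^n$ be a Cantor set, and let $G_i^n$ be a Cantor set if $Z\neq\emptyset$ and empty otherwise. Let $T_i$ be the compactification of the topological sum of all these sets by one point $*_i$. It is compact metrizable. Put $N_i^0:=\{*_i\}$ and $\pi_i(*_i):=\Omega_{-i}$. For $n\ge1$, let $\pi_i$ map
\begin{itemize}
\item $N_i^n$ continuously onto the set of $F\in\CL(\Omega_{-i})$ that involve a type in $N_j^{n-1}$ for some $j\ne i$;
\item $G_i^n$, if nonempty, continuously onto $\CL\big(\prod_{j\ne i}(A_j\times\bigcup_{m<n}G_j^m)\big)$.
\end{itemize}
This is possible because the targets are nonempty compact metrizable spaces, hence continuous images of the Cantor set.

The map $\pi_i$ is continuous off $*_i$. It satisfies (C2) because $*_i$ deems every nonempty set possible. To see that it is onto, let $F\in\CL(\Omega_{-i})$ involve no type in any $N_j^n$, $n\ge0$. By compactness, $F$ involves only finitely many of the open sets $G_j^m$, so it is the belief of a type in some $G_i^n$.

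Lemma \ref{lem:seed}(a), with $S_i=T_i$, shows that no $*_i$ is live. By induction, no type in any $N_i^n$ is live. Lemma \ref{lem:seed}(b) now applies, with rank $n$ on $G_i^n$.

\medskip\noindent\emph{Class (b).}
For any infinite regular cardinal $\lambda$, we build a frame $(W_i,p_i)_{i\in I}$ with $W_i:=\bigcup_{\alpha<\lambda}W_i^\alpha$. Let $W_i^0$ consist of the seeds and one more type $*_i$. For $0<\alpha<\lambda$, let $W_i^\alpha$ contain one new type for each nonempty subset of $\prod_{j\ne i}(A_j\times\bigcup_{\beta<\alpha}W_j^\beta)$, with that subset as its belief. Put $S_i:=W_i^0\cup W_i^1$ and $p_i(*_i):=A_{-i}\times S_{-i}$.

By Lemma \ref{lem:seed}, with rank $\alpha$ on $W_i^\alpha$, this frame has $\proj_{A_i}\E_i^\infty=Z_i$. By regularity, every nonempty subset of $A_{-i}\times W_{-i}$ of size less than $\lambda$ is a value of $p_i$. For $\lambda=\aleph_0$, each $W_i^\alpha$ is finite, so the values of $p_i$ are exactly the nonempty finite sets. The discrete topology then gives a member of class (b).

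\medskip\noindent\emph{Class (c).}
Let $\lambda$ be weakly compact. We complete the frame $(W_i,p_i)_{i\in I}$ just built without adding any hierarchy.

Define equivalence relations $\equiv^\alpha$ on each $W_i$ by recursion on $\alpha<\lambda$. An \emph{$\alpha$-cell} is a set $\prod_{j\ne i}(\{a_j\}\times c_j)$, where each $c_j$ is an $\equiv^\alpha$-class. We let $w\equiv^\alpha w'$ if, for every $\beta<\alpha$, the sets $p_i(w)$ and $p_i(w')$ meet the same $\beta$-cells. These relations get finer as $\alpha$ grows. Since $\lambda$ is regular and $2^\mu<\lambda$ for $\mu<\lambda$, induction shows that each has fewer than $\lambda$ classes.

Let $T_i$ be the set of decreasing sequences $t=(t^\alpha)_{\alpha<\lambda}$, where $t^\alpha$ is an $\equiv^\alpha$-class of $W_i$. Take the sets $\{t:t^\alpha=c\}$ as a base. Then $T_i$ is Hausdorff and $|T_i|\le2^\lambda$. Points $x\in\Omega_{-i}$ correspond to decreasing sequences $(x^\alpha)_{\alpha<\lambda}$ of $\alpha$-cells, and the sets $\{x:x^\alpha=c\}$ form a base of $\Omega_{-i}$. For $F\subseteq\Omega_{-i}$, write $F^\alpha:=\{x^\alpha:x\in F\}$. If $F$ is closed, then
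\begin{equation}\label{eq:closed}
F=\{x:x^\alpha\in F^\alpha\text{ for all }\alpha\}.
\end{equation}
The tree property gives the following.
\begin{itemize}
\item[$(\dagger)$] Let $\Sigma^\alpha$ be a nonempty set of $\alpha$-cells for each $\alpha<\lambda$. Suppose that, for $\beta<\alpha$, every member of $\Sigma^\alpha$ lies in a member of $\Sigma^\beta$. Then some $x\in\Omega_{-i}$ has $x^\alpha\in\Sigma^\alpha$ for all $\alpha$.
\end{itemize}

For $t\in T_i$, let $\Sigma^\alpha(t)$ be the set of $\alpha$-cells met by $p_i(w)$, where $w\in t^{\alpha+1}$. It does not depend on the choice of $w$. For $\beta<\alpha$, using the same $w$ shows that $\Sigma^\beta(t)$ consists exactly of the $\beta$-cells that contain a member of $\Sigma^\alpha(t)$. Define the closed set
\[
\pi_i(t):=\{x:x^\alpha\in\Sigma^\alpha(t)\text{ for all }\alpha\}.
\]
Given $c\in\Sigma^\alpha(t)$, apply $(\dagger)$ to those cells of the sets $\Sigma^\gamma(t)$ that contain $c$ (for $\gamma\le\alpha$) or lie in $c$ (for $\gamma>\alpha$). This yields
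\begin{equation}\label{eq:cells}
\pi_i(t)^\alpha=\Sigma^\alpha(t),
\end{equation}
and in particular $\pi_i(t)\ne\emptyset$.

\emph{Continuity.} Let $F$ be closed. By \eqref{eq:closed} and \eqref{eq:cells}, $\pi_i(t)\subseteq F$ if and only if $\Sigma^\alpha(t)\subseteq F^\alpha$ for all $\alpha$. By \eqref{eq:closed} and $(\dagger)$, $\pi_i(t)$ meets $F$ if and only if $\Sigma^\alpha(t)\cap F^\alpha\ne\emptyset$ for all $\alpha$. For fixed $\alpha$, each condition depends only on $t^{\alpha+1}$ and so defines a closed set. Thus (C1) and (C2) hold.

\emph{Belief-completeness.} Let $F\in\CL(\Omega_{-i})$. Since $|F^\alpha|<\lambda$, there is $w_\alpha\in W_i$ such that $p_i(w_\alpha)$ consists of one point from each cell in $F^\alpha$. For $\gamma\le\alpha$, the $\gamma$-cells it meets are those in $F^\gamma$. Hence $w_\alpha\equiv^\beta w_\beta$ for $\beta<\alpha$, so the $\equiv^\alpha$-classes of the $w_\alpha$ form a type $t$. It has $\Sigma^\alpha(t)=F^\alpha$ for all $\alpha$, and $\pi_i(t)=F$ by \eqref{eq:closed}.

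\emph{Hierarchies.} We show by induction that $h_i^n(t)=h_i^n(w)$ whenever $w\in t^n$, each side being computed in its own frame. The case $n=0$ is trivial. If $w\in t^{n+1}$, then by \eqref{eq:cells} the $n$-cells met by $p_i(w)$ are the $x^n$ with $x\in\pi_i(t)$. By the induction hypothesis, $\id\times h_{-i}^n$ takes the same value at $x$ as at every point of $x^n$. So $\pi_i(t)$ and $p_i(w)$ have the same image, as required.

Since $\lambda$ is uncountable, each $t$ has a coordinate $t^\omega$ at the first infinite ordinal, and $h_i(t)=h_i(w)$ for $w\in t^\omega$. Conversely, each $w$ lies in $t^\omega$ for the type $t$ formed by its own classes. The two frames therefore have the same hierarchies. By Lemma \ref{lem:events}, both have $\proj_{A_i}\E_i^\infty=Z_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Under (i), all the structures concerned are tame, so (ii)--(iv) follow from Theorems \ref{th:main} and \ref{th:hier}. Suppose instead that $\nu\ge2^\lambda$ for a weakly compact $\lambda$. Apply Theorem \ref{th:sharp}(c) with $Z=\emptyset$ to a finite game in which optimism and pessimism are nontrivial. Since $\R^\infty\ne\emptyset$, both (iii) and (iv) fail. The proof of Theorem \ref{th:main}(iii) uses tameness only through $h_i(T_i)=H_i$, so (ii) fails as well.
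\end{proof}

\begin{thebibliography}{99}
\bibitem[Basu \& Weibull(1991)]{BW} \textsc{Basu, K., Weibull, J.W.} (1991). Strategy Subsets Closed under Rational Behavior. \emph{Economics Letters}, \textbf{36}, 141--146.

\bibitem[Bernheim(1984)]{Bernheim} \textsc{Bernheim, B.D.} (1984). Rationalizable Strategic Behavior. \emph{Econometrica}, \textbf{52}, 1007--1028.

\bibitem[Brandenburger(2003)]{Brandenburger} \textsc{Brandenburger, A.} (2003). On the Existence of a `Complete' Possibility Structure. In \emph{Cognitive Processes and Economic Behavior} (M. Basili, N. Dimitri, I. Gilboa, editors). Routledge, 30--34.

\bibitem[De Vito(2023)]{DeVito} \textsc{De Vito, N.} (2023). Complete Conditional Type Structures. arXiv:2305.08940.

\bibitem[Esser(1999)]{Esser} \textsc{Esser, O.} (1999). On the Consistency of a Positive Theory. \emph{Mathematical Logic Quarterly}, \textbf{45}, 105--116.

\bibitem[Fackler(2012)]{Fackler} \textsc{Fackler, A.} (2012). A Topological Set Theory Implied by $\mathsf{ZF}$ and $\mathsf{GPK}^+_\infty$. arXiv:1206.1927.

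\bibitem[Forti \& Hinnion(1989)]{FH} \textsc{Forti, M., Hinnion, R.} (1989). The Consistency Problem for Positive Comprehension Principles. \emph{Journal of Symbolic Logic}, \textbf{54}, 1401--1418.

\bibitem[Friedenberg(2010)]{Friedenberg} \textsc{Friedenberg, A.} (2010). When Do Type Structures Contain All Hierarchies of Beliefs? \emph{Games and Economic Behavior}, \textbf{68}, 108--129.

\bibitem[Friedenberg \& Keisler(2021)]{FK} \textsc{Friedenberg, A., Keisler, H.J.} (2021). Iterated Dominance Revisited. \emph{Economic Theory}, \textbf{72}, 377--421.

\bibitem[Guarino \& Ziegler(2022)]{GZ} \textsc{Guarino, P., Ziegler, G.} (2022). Optimism and Pessimism in Strategic Interactions under Ignorance. \emph{Games and Economic Behavior}, \textbf{136}, 559--585.

\bibitem[Jech(2003)]{Jech} \textsc{Jech, T.} (2003). \emph{Set Theory}. 3rd edition. Springer.

\bibitem[Kechris(1995)]{Kechris} \textsc{Kechris, A.S.} (1995). \emph{Classical Descriptive Set Theory}. Springer.

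\bibitem[Keesling(1970)]{Keesling} \textsc{Keesling, J.} (1970). Normality and Properties Related to Compactness in Hyperspaces. \emph{Proceedings of the American Mathematical Society}, \textbf{24}, 760--766.

\bibitem[Mariotti(2003)]{Mariotti} \textsc{Mariotti, T.} (2003). Hierarchies of Compact Beliefs and Rationalizable Behavior. \emph{Economics Letters}, \textbf{79}, 199--204.

\bibitem[Mariotti et~al.(2005)]{MMP} \textsc{Mariotti, T., Meier, M., Piccione, M.} (2005). Hierarchies of Beliefs for Compact Possibility Models. \emph{Journal of Mathematical Economics}, \textbf{41}, 303--324.

\bibitem[Michael(1951)]{Michael} \textsc{Michael, E.} (1951). Topologies on Spaces of Subsets. \emph{Transactions of the American Mathematical Society}, \textbf{71}, 152--182.

\bibitem[Wald(1950)]{Wald} \textsc{Wald, A.} (1950). \emph{Statistical Decision Functions}. Wiley.

\bibitem[Weydert(1989)]{Weydert} \textsc{Weydert, E.} (1989). \emph{How to Approximate the Naive Comprehension Scheme inside of Classical Logic}. Doctoral thesis, University of Bonn.
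\end{thebibliography}

\end{document}
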